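\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{result}{Result}

\title{Preventing Curvature Singularities in $f(R)$ Dark Energy Models\\ without Symmetry Assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dark energy models in $f(R)$ gravity develop singularities at which the Ricci scalar diverges while the gravitational field stays weak. The evidence that inflationary corrections remove them comes from homogeneous or spherically symmetric calculations. We treat the full field equations with $f_R>0$, without symmetry or smallness assumptions, for any matter that obeys the null energy condition. A sharp area inequality on past light cones bounds $f_R$ in terms of the solution at early times and of the frequency shift and affine length of light rays. It follows that the $R^2$, $R^{\frac{m+2}{m+1}}$ and $\alpha$-attractor terms exclude these singularities for all positive coefficients, including the inflationary ones, with explicit bounds on $R$. For convex models built from powers, exponentials and logarithms, this protection holds for all such matter if and only if $f_R\to\infty$ as $R\to\infty$.
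\end{abstract}

\section{Introduction}

Supernova distances show that the expansion of the universe is speeding up \cite{Riess}. A cosmological constant accounts for this, but its small value is unexplained, and modifications of General Relativity (GR) have been studied as alternatives. In $f(R)$ gravity the Lagrangian is a nonlinear function of the Ricci scalar \cite{DT}. Power-law \cite{HS,Star07} and exponential \cite{Linder} choices of this function give late-time acceleration and approach GR at high curvature.

These models allow $R$ to diverge at finite time and finite matter density \cite{Frolov,ABS,AD,Reverberi}. The usual remedy is a higher power of $R$. Appleby, Battye and Starobinsky showed that an $R^2$ term of inflationary size cures the homogeneous cosmological evolution \cite{ABS}. Contracting clouds have been studied through the trace equation, with a flat metric and a prescribed homogeneous density \cite{AD,BNO,LGY}. In that approximation Budhi, Shobcha and Risdianto \cite{BSR} compared $R^2$, $R^{\frac{m+2}{m+1}}$ and $\alpha$-attractor corrections numerically. They concluded that certain dimensionless couplings must be of order one or larger, which requires mass scales far from those of inflation. Spherical collapse with an $R^2$ term has been simulated with back-reaction \cite{CY}. Rigorous work on the full equations has dealt with local existence, solutions near Minkowski space and the GR limit \cite{LM}, and with the formulation of the spherical problem \cite{LMe}. Null focusing in $f(R)$ gravity has recently been applied to trapped regions and black hole entropy \cite{Lobo,Qi}. To our knowledge, no bound on $R$ has been proved for large, inhomogeneous solutions without symmetry.

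In this paper we prove such a bound. It requires no equation of state and no bound on the density. For each of the three corrections of Ref.~\cite{BSR}, whatever its coefficient, $R$ stays bounded as long as the metric stays nondegenerate and its time derivative is integrable in time. We also determine which corrections have this property. The paper is arranged as follows. Section 2 fixes the models and assumptions, and Section 3 derives the bounds on $f_R$. Sections 4, 5 and 6 apply them to the three corrections. Section 7 constructs singular solutions when $f_R$ is bounded, and Section 8 summarizes the results and their limits.

\section{Viable $f(R)$ Models}

\subsection{Field equations}

We use the signature $(-+++)$ and write $F=f_R=df/dR$. The action $\frac{1}{2\kappa^2}\int d^4x\sqrt{-g}\,f(R)+S_M$ gives
\begin{equation}\label{field}
F R_{\mu\nu}-\tfrac12 f g_{\mu\nu}-\nabla_\mu\nabla_\nu F+g_{\mu\nu}\Box F=\kappa^2T_{\mu\nu}.
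\end{equation}
We call a solution \emph{admissible} if $g_{\mu\nu}$ and $F$ are smooth and
\begin{equation}\label{adm}
F>0,\qquad T_{\mu\nu}k^\mu k^\nu\ge0\quad\text{for all null vectors }k .
\end{equation}
The first condition is the usual requirement that gravity be attractive. The second is the null energy condition, imposed on the matter alone. It holds for dust, radiation, fluids with $\rho+P\geq0$, collisionless matter, Maxwell fields and minimally coupled canonical scalar fields. All geometric quantities refer to the Jordan metric $g_{\mu\nu}$.

\subsection{Inflationary corrections}

We write $f=f_{DE}+f_c$, where $f_{DE}$ contains the Einstein--Hilbert term. The corrections studied in Ref.~\cite{BSR}, which come from the inflationary models of Refs.~\cite{Star80,Seb,MFP}, are
\begin{align}
f_c^{I}&=\frac{R^2}{6m_R^2},\label{c1}\\
f_c^{II}&=\frac{m+1}{m+2}\,\big[4(m+2)\gamma\big]^{-\frac1{m+1}}R^{\frac{m+2}{m+1}},\label{c2}\\
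f_c^{III}&=\left[\frac{(1-\zeta)^2}{3M_\alpha^2}\right]^\zeta R^{1+\zeta}+\frac{(1-\zeta)^2}{6M_\alpha^2}R^2 .\label{c3}
\end{align}
Here $m_R$, $m$, $\gamma$ and $M_\alpha$ are arbitrary positive constants, and $\zeta=1-\alpha^{-1/2}\in(-1,1)$. The last two models contain fractional powers and are considered for $R>0$.

\subsection{Dark energy models}

The power-law and exponential models are
\begin{equation}\label{de}
f^p=R-\lambda R_{ch}\left[1-\left(1+\frac{R^2}{R_{ch}^2}\right)^{-n}\right],\qquad
f^e=R-\lambda R_{ch}\left(1-e^{-R/R_{ch}}\right),
\end{equation}
with $\lambda,n,R_{ch}>0$. For $R>0$ they satisfy $f^p_R\geq1-2n\lambda(R_{ch}/R)^{2n+1}$ and $f_R^e=1-\lambda e^{-R/R_{ch}}$. For any $\delta>0$ we therefore have $df_{DE}/dR\ge1-\delta$ when $R\ge R_\delta$, where
\begin{equation}
R_\delta=R_{ch}\max\left\{1,(2n\lambda/\delta)^{\frac1{2n+1}}\right\}
\qquad\text{or}\qquad
R_\delta=R_{ch}\max\{1,\ln(\lambda/\delta)\},
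\end{equation}
respectively. Thus, wherever $F\le F_*$ for a constant $F_*\geq1$,
\begin{equation}\label{convert}
R\le R_\delta\qquad\text{or}\qquad \frac{df_c}{dR}\le Q:=F_*-1+\delta .
\end{equation}
Without a correction, $R=\infty$ lies at the finite value $F=1$. With any of the three corrections it lies at $F=\infty$. The task is to show that the dynamics cannot drive $F$ to infinity, for instance by focusing scalaron waves or by concentrating matter.

\section{Curvature singularities in inhomogeneous spacetimes}

\subsection{Singularities of finite strain}

Near the singularity of the uncorrected power-law model, the scale factor behaves as
\begin{equation}\label{sudden}
a(t)=a_0+a_1(t-t_s)+a_2|t-t_s|^{\frac{1+4n}{1+2n}}+\dots
\end{equation}
For models of exponential type the singular term is $(t-t_s)^2\ln|t-t_s|$ \cite{ABS}. In both cases $R$ diverges while the metric and its first derivatives stay finite.

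We consider a wider class. Let $U\subset\mathbb R^3$ be open. A smooth metric on $(t_a,t_s)\times U$, with $t_s$ finite, has \emph{finite strain} if
\begin{equation}\label{strain}
\int_{t_a}^{t_s}b(t)\,dt<\infty,\qquad b(t):=\sup_{x\in U}\max_{\mu,\nu}|\partial_tg_{\mu\nu}(t,x)|,
\end{equation}
and if its limit at $t=t_s$ has $g_{tt}<0$ and $g_{ij}$ positive definite. The limit is uniform by Eq.~\eqref{strain}, so the metric extends continuously to $t=t_s$. Nothing is assumed about spatial derivatives or about $F$ as $t\to t_s$. The class contains every metric that is $C^1$ up to a spacelike singular surface.

Conditions of this kind appear in the breakdown criteria of GR \cite{KR}. The version for Einstein--scalar systems \cite{Shao} assumes a bound on the gradient of the scalar field. Here the scalar field is the quantity to be estimated.

\subsection{Focusing along one light ray}

Consider a null geodesic from $p$ to $q$ with tangent $k$ and affine parameter $s\in[0,L]$. A prime denotes $d/ds$. Let $J(s)$ be the $2\times2$ matrix of transverse Jacobi fields with $J(0)=0$ and $J'(0)=\mathbf 1$. Suppose that no point with $0<s<L$ is conjugate to $p$. The area distance $D=\sqrt{\det J}$ is then positive on $(0,L)$, and $D/s\to1$ as $s\to0$.

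The expansion of the bundle is $2D'/D$, so the Raychaudhuri equation \cite{HE} reads
\begin{equation}
2\frac{D''}{D}=-\sigma_{AB}\sigma^{AB}-R_{\mu\nu}k^\mu k^\nu ,
\end{equation}
where $\sigma_{AB}$ is the shear. Contracting Eq.~\eqref{field} with $k^\mu k^\nu$ removes all terms proportional to the metric and leaves $FR_{\mu\nu}k^\mu k^\nu-F''=\kappa^2T_{\mu\nu}k^\mu k^\nu$. Hence
\begin{equation}\label{ray}
\frac{F''}{F}+2\frac{D''}{D}=-\sigma_{AB}\sigma^{AB}-\frac{\kappa^2}{F}T_{\mu\nu}k^\mu k^\nu\le0 .
\end{equation}

We now introduce
\begin{equation}
z(s)=F(0)F(s)\int_0^s\frac{d\bar s}{F(\bar s)^2},\qquad Y=(zD^2)^{1/3}.
\end{equation}
Differentiation gives $z(0)=0$, $z'(0)=1$ and $z''/z=F''/F$. Therefore, on $(0,L)$,
\begin{equation}
\frac{Y''}{Y}=\frac13\left(\frac{z''}{z}+2\frac{D''}{D}\right)-\frac29\left(\frac{z'}{z}-\frac{D'}{D}\right)^2\le0 .
\end{equation}
The function $Y$ is concave and vanishes at $s=0$, so $Y/s$ is non-increasing. Its limit at $s=0$ is one. Thus $Y(L)\le L$, that is,
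\begin{equation}\label{key}
F(p)\,F(q)\,D(L)^2\int_0^L\frac{ds}{F^2}\le L^3 .
\end{equation}

For constant $F$ this is the light-cone theorem of Choquet-Bruhat, Chru\'sciel and Mart\'in-Garc\'ia \cite{CCM}; see also Ref.~\cite{Grant}. For variable $F$ it is the same comparison along a ray of the five-dimensional metric $g+F^2dy^2$, with $z$ the Jacobi field in the $y$ direction. The link between $f(R)$ gravity and Kaluza--Klein reduction is known \cite{LLW}, as are weighted focusing and light-cone theorems \cite{Woolgar,CMM}.

The particular form of Eq.~\eqref{key} matters for our purpose. The standard weighted comparison says that $FD^2/s^3$ decreases, but this quantity is infinite at $p$ and does not record $F(p)$. The light-cone theorem in the Einstein frame gives $F(p)F(q)D^2\le(\int_0^LF\,ds)^2$, which needs $F$ along the whole ray. In Eq.~\eqref{key}, by contrast, we may discard the part of the integral on which $F$ is unknown.

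In particular, fix $s_1>0$ on a ray of finite affine length without points conjugate to $p$. Then $FD^2$ is bounded for $s\ge s_1$. If $F$ is unbounded along the ray, it follows that $\liminf D=0$ at its end. This crushing of area is Tipler's criterion for a strong singularity \cite{Tipler}.

\subsection{Summing over the past light cone}

Equation \eqref{key} bounds $F(p)$ only if $D(L)$ is not small, and any single ray may be strongly lensed. However, the rays arriving at $p$ must together enclose a definite volume at an earlier time.

Let $t$ be a time function with timelike gradient, and let $\Sigma_0=\{t=0\}$. Take a point $p$ with $t_p:=t(p)>0$ such that $J^-(p)\cap\{t\ge0\}$ is compact. Here $J^-$ and $I^-$ denote the causal and chronological pasts. Set
\begin{equation}
B_p=J^-(p)\cap\Sigma_0,\qquad S_p=\text{the boundary of $B_p$ in }\Sigma_0 .
\end{equation}
The set $S_p$ need not be smooth, and its area $|S_p|$ means its two-dimensional Hausdorff measure.

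Choose a future unit timelike vector $u$ at $p$. For each unit vector $\mathbf e$ orthogonal to $u$, follow the null geodesic with initial tangent $-u+\mathbf e$. It cannot be imprisoned in a compact set, so it crosses $\Sigma_0$ transversally at a point $q(\mathbf e)$, after an affine length $L(\mathbf e)$. Both depend smoothly on $\mathbf e$. Let $\Omega_p$ be the compact set of directions for which $q(\mathbf e)\in S_p$.

Since $B_p$ is closed and $I^-(p)$ is open, every point of $S_p$ lies in $J^-(p)\setminus I^-(p)$. Any causal curve from $p$ to such a point is a null geodesic with no conjugate point before its end (Ref.~\cite{HE}, Propositions 4.5.10 and 4.5.12). Hence $q(\Omega_p)=S_p$, and Eq.~\eqref{key} holds for every direction in $\Omega_p$.

A variation of $\mathbf e$ displaces $q$ by a Jacobi field orthogonal to $k$, plus a multiple of $k$. The latter does not affect scalar products of such displacements, so the Jacobian of $\mathbf e\mapsto q(\mathbf e)$ is $D(L)^2$. The area formula \cite{Federer} gives
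\begin{equation}\label{area}
|S_p|\le\int_{\Omega_p}D(L)^2\,d\Omega .
\end{equation}
Combining Eqs.~\eqref{key} and \eqref{area}, we obtain our basic estimate, in which caustics are allowed.

\begin{result}
For any $f$ and any admissible solution,
\begin{equation}\label{cone}
F(p)\,|S_p|\le\int_{\Omega_p}\frac{L^3}{F(q)\int_0^LF^{-2}\,ds}\,d\Omega .
\end{equation}
\end{result}

The estimate is sharp. In a de Sitter solution $F$ is constant and $D=s$, so equality holds for every embedded cone.

To turn Eq.~\eqref{cone} into a bound by early-time quantities, suppose that the level sets of $t$ are connected Cauchy surfaces. Fix one of them, $\{t=t_1\}$ with $t_1>0$, and a compact set $K\subsetneq\Sigma_0$. We consider all points $p$ with $t_p\ge t_1$ and $B_p\subset K$.

First we bound $|S_p|$ from below. The causal past of $p$ contains a point of the compact set $J^+(K)\cap\{t=t_1\}$. Cover this set by finitely many sets $I^+(p_i)$ with $t(p_i)>0$. Then $B_p$ contains one of the nonempty open sets $I^-(p_i)\cap\Sigma_0$, so its volume has a positive lower bound. Choose a connected, relatively compact, smooth domain $V\subset\Sigma_0$ that strictly contains $K$. The relative isoperimetric inequality \cite{Federer} gives
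\begin{equation}
|S_p|\ge c_V\min\{\mathrm{vol}\,B_p,\ \mathrm{vol}(V\setminus B_p)\}^{2/3}\ge A_0>0 ,
\end{equation}
where $A_0$ is independent of $p$ because $V\setminus B_p\supset V\setminus K$.

Next, normalize each ray to have unit frequency at $q$ for the observer normal to $\Sigma_0$. Let $\ell$ be its affine length in this normalization, and let $\omega$ be its frequency at $p$ as measured by $u$. Then $L=\omega\ell$. By compactness of $K$, the part of the ray with $0\le t\le t_1$ has normalized affine length at least some $\ell_0>0$. Let $F_+$ be the maximum of $F$ on the compact set $J^+(K)\cap\{t\le t_1\}$, and let $F_-$ be its minimum on $K$. Then $\int_0^LF^{-2}ds\ge\omega\ell_0/F_+^2$, and Eq.~\eqref{cone} yields the following.

\begin{result}
For all $p$ with $t_p\ge t_1$ and $B_p\subset K$,
\begin{equation}\label{blue}
F(p)\le C_0\int_{\Omega_p}\omega^2\ell^3\,d\Omega,\qquad C_0=\frac{F_+^2}{F_-\ell_0A_0}.
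\end{equation}
The constant $C_0$ depends only on $K$ and on the solution for $0\le t\le t_1$.
\end{result}

Thus $F$ can diverge at bounded affine distance from $K$ only if light from $K$ is blueshifted without bound.

\subsection{An explicit estimate}

The constants can be computed in a coordinate patch. Consider an admissible solution on an open subset of $\mathbb R^4$ with coordinates $(t,x)$. Suppose that for some $\epsilon>0$, not necessarily small, the following conditions hold.
\begin{itemize}
\item[(A)] The vector $\partial_t$ is timelike, $g_{ij}\ge e^{-2\epsilon}\delta_{ij}$, and the lapse $N=(-g^{tt})^{-1/2}$ is at most $e^\epsilon$. Every null vector has coordinate speed $|dx/dt|$ between $e^{-\epsilon}$ and $e^\epsilon$.
\item[(B)] Along each null geodesic, the ratio of any two values of $dt/ds$ is at most $e^\epsilon$.
\end{itemize}
For the metric $-e^{2\Phi}dt^2+e^{-2\Psi}dx^2$, the geodesic equation gives
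\[
\frac{d}{dt}\ln\left|e^{2\Phi}\frac{dt}{ds}\right|=\partial_t(\Phi+\Psi).
\]
In a weak field, $\epsilon$ is therefore of the order of the potentials and of the integrated Sachs--Wolfe shift.

Assume that the patch contains the cone $\mathcal C_p=\{0\le t\le t_p,\ |x-x_p|\le e^\epsilon(t_p-t)\}$. By (A), past causal curves from $p$ are uniformly Lipschitz and stay in $\mathcal C_p$ while $t\geq0$. Hence $J^-(p)\cap\{t\ge0\}$ is compact. Straight lines of speed less than $e^{-\epsilon}$ are timelike, so $B_p$ contains the Euclidean ball of radius $e^{-\epsilon}t_p$ about $x_p$. The nearest-point projection onto this ball does not increase Euclidean distances, and it maps $S_p$ onto the boundary sphere. With the lower bound on $g_{ij}$, this gives $|S_p|\ge4\pi e^{-4\epsilon}t_p^2$. By Eq.~\eqref{area}, at least one direction in $\Omega_p$ has
\begin{equation}
D(L)^2\ge e^{-4\epsilon}t_p^2 .
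\end{equation}

Take $u$ normal to the time slice, so that $|ds/dt|=N$ at $p$. Let $\nu_+$ and $\nu_-$ be the largest and smallest values of $|ds/dt|$ on this ray. Then $\nu_+\le e^{2\epsilon}$, $\nu_+\le e^\epsilon\nu_-$ and $L\le\nu_+t_p$. Equation \eqref{key} becomes
\begin{equation}\label{oneray}
F(p)F(q)\,\frac1{t_p}\int_0^{t_p}\frac{dt}{F^2}\le e^{4\epsilon}\frac{\nu_+^3}{\nu_-}\le e^{9\epsilon}.
\end{equation}
Let $0<t_1\le t_p$, and suppose that $F_-\le F\le F_+$ on $\mathcal C_p\cap\{t\le t_1\}$, with $F_->0$. Keeping only this part of the integral gives $F(p)\le e^{9\epsilon}(F_+^2/F_-)\,t_p/t_1$.

For small $\epsilon$ the bound can be improved. Suppose that $F_\pm=e^{\pm\epsilon}F_0$ for a constant $F_0$. Since Eq.~\eqref{oneray} is unchanged by a constant rescaling of $F$, we may set $F_0=1$. We show by induction that
\begin{equation}\label{induct}
\ln F\le(11\cdot4^j-10)\epsilon\qquad\text{on }\ \mathcal C_p\cap\{t\le(3/2)^jt_1\}.
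\end{equation}
This is true for $j=0$. Assume it for $j$, and call the corresponding upper bound on $F$ by the name $X$. Let $p'$ maximize $F$ on the set for $j+1$, and write $F(p')=yX$. We may assume $y>1$. Equation \eqref{oneray} applies at $p'$, because $\mathcal C_{p'}\subset\mathcal C_p$. On the ray in that equation, $F\le X$ for $t\le\frac23t_{p'}$ and $F\le yX$ afterwards. Also $F(q)\ge e^{-\epsilon}$. Hence
\begin{equation}
\frac{y+2}{3}\le\frac13\left(2y+\frac1y\right)\le Z:=e^{10\epsilon}X .
\end{equation}
It follows that $y\le3Z-2\le Z^3$, so $\ln F(p')\le4\ln X+30\epsilon$. This proves Eq.~\eqref{induct} for $j+1$. Now take the least $j\geq0$ with $t_p\le(3/2)^jt_1$. Since $4<(3/2)^{7/2}$, we have $4^j\le4(t_p/t_1)^{7/2}$. We have proved the following.

\begin{result}
Under conditions {\rm(A)} and {\rm(B)},
\begin{equation}\label{explicit}
F(p)\le e^{9\epsilon}\,\frac{F_+^2}{F_-}\,\frac{t_p}{t_1}.
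\end{equation}
If $F_\pm=e^{\pm\epsilon}F_0$, then also
\begin{equation}\label{weak}
\ln\frac{F(p)}{F_0}\le44\,\epsilon\left(\frac{t_p}{t_1}\right)^{7/2}.
\end{equation}
For $t_p\le\frac32t_1$, the right side of Eq.~\eqref{weak} can be replaced by $34\epsilon$.
\end{result}

\subsection{Exclusion of singularities of finite strain}

Consider an admissible solution of finite strain and a point $x_*\in U$. By continuity, $g_{tt}<0$ and $g_{ij}>0$ on the closure of a small cylinder $(t_s-d,t_s)\times\{|x-x_*|<2d\}$. By compactness, (A) holds on this cylinder for some finite $\epsilon$. For the same reason, the energy $E=-g(k,\partial_t)$ of a future null vector lies between two positive constant multiples of $k^t$. The geodesic equation gives
\begin{equation}
\frac{dE}{ds}=-\frac12(\partial_tg_{\mu\nu})k^\mu k^\nu,\qquad\text{so that}\qquad\left|\frac{d\ln E}{dt}\right|\le C\,b(t).
\end{equation}
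By Eq.~\eqref{strain}, condition (B) also holds on the cylinder once $\epsilon$ is increased.

Now move the origin of time so close to the final surface that $0<e^\epsilon t_s<d/2$, and put $t_1=t_s/2$. For $|x_p-x_*|\le d$ and $t_1\le t_p<t_s$, the cone $\mathcal C_p$ lies in the cylinder. Its part with $t\le t_1$ lies in the fixed compact set $[0,t_1]\times\{|x-x_*|\le3d/2\}$, where $F$ has positive bounds $F_\pm$. Equation \eqref{explicit} gives $F(p)\le2e^{9\epsilon}F_+^2/F_-$ for all these points.

\begin{result}\label{nosing}
In every admissible solution of finite strain, $F$ is bounded near each point of $\{t_s\}\times U$. If $f_R\to\infty$ as $R\to\infty$, then $R$ is bounded above there as well.
\end{result}

\section{Removing the singularity with the $R^2$ term}

Let $F_*\geq1$ be an upper bound supplied by Section 3, and let $Q=F_*-1+\delta$. For the correction \eqref{c1} we have $df_c/dR=R/3m_R^2$, so Eq.~\eqref{convert} bounds $R$ from above. For all real $R$, the models \eqref{de} satisfy $f^p_R\le1+n\lambda$ and $f^e_R\le1$, so $F>0$ bounds $R$ from below. For the power-law model,
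\begin{equation}\label{R2}
-3m_R^2(1+n\lambda)<R\le\max\{R_\delta,\ 3m_R^2Q\}.
\end{equation}
For the exponential model the same holds with $1+n\lambda$ replaced by $1$. By Result \ref{nosing}, $|R|$ cannot diverge at finite strain for any finite $m_R$. This includes the inflationary value $m_R\sim10^{-5}M_{Pl}$.

In a weak field the curvature also stays well below the inflationary scale. For example, take $F_0=1$, $\epsilon=\delta=10^{-5}$ and $t_p\le\frac32t_1$. Then $Q=e^{34\epsilon}-1+\epsilon$, and $R\le\max\{R_\delta,\,1.1\times10^{-3}m_R^2\}$, however dense or irregular the matter becomes.

The threshold $g_{pI}\ge1$ proposed in Ref.~\cite{BSR} is thus not needed for finite curvature. This agrees with the homogeneous analysis of Ref.~\cite{ABS}, and it can be checked in the reduced equation of Ref.~\cite{BSR} itself. With $y_p\propto1/R$, that equation can be written as
\begin{equation}
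\frac{d^2\Theta}{d\tau^2}+\frac1{y_p}=1+\frac{\tau}{\tau_{ch}},\qquad
\Theta=\frac{g_{pI}}{y_p}-\frac{y_p^{2n+1}}{2n+1}.
\end{equation}
For $g_{pI}>0$, the map $1/y_p\mapsto\Theta$ takes $(0,\infty)$ onto $\mathbb R$ with derivative greater than $g_{pI}$. Hence $1/y_p$ is a globally Lipschitz function of $\Theta$, and every solution exists for all $\tau$. The singular times reported there for small positive $g_{pI}$ cannot be true zeros of $y_p$. A small coupling allows high curvature peaks, but they are finite.

\section{Removing the singularity with the $R^{\frac{m+2}{m+1}}$ term}

For the correction \eqref{c2}, the trace of Eq.~\eqref{field},
\begin{equation}
3\Box F=2f-RF+\kappa^2T^\mu{}_\mu ,
\end{equation}
has a source that grows like $F^{m+2}$. For $m>3$ this is an energy-supercritical wave equation even on a flat background, so a bound on the scalaron energy does not by itself give a pointwise bound. The argument of Section 3 avoids this difficulty, because the potential drops out of Eq.~\eqref{ray}.

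Here $df_c/dR=[R/(4(m+2)\gamma)]^{1/(m+1)}$. For both dark energy models, Eq.~\eqref{convert} gives
\begin{equation}
0<R\le\max\left\{R_\delta,\ 4(m+2)\gamma\,Q^{m+1}\right\}.
\end{equation}
A divergence of $R$ at finite strain is therefore excluded for every $m>0$ and $\gamma>0$. No condition on the couplings $g_{pII}$ and $g_{eII}$ of Ref.~\cite{BSR} is needed.

\section{Removing the singularity with the $\alpha$-attractor term}

For the correction \eqref{c3}, put $\bar R=(1-\zeta)^2R/3M_\alpha^2$. Then
\begin{equation}
\frac{df_c}{dR}=(1+\zeta)\bar R^{\zeta}+\bar R .
\end{equation}
Both terms are positive, so each is at most $Q$ when $R>R_\delta$. For $0<\zeta<1$ and either dark energy model,
\begin{equation}
0<R\le\max\left\{R_\delta,\ \frac{3M_\alpha^2}{(1-\zeta)^2}\min\left[Q,\left(\frac{Q}{1+\zeta}\right)^{1/\zeta}\right]\right\}.
\end{equation}
For $-1<\zeta\le0$ the same bound holds with the minimum replaced by $Q$. This covers the whole range $-0.02<\zeta\lesssim0.8$ quoted for inflation in Ref.~\cite{BSR}. The mass $M_\alpha$ is arbitrary and does not have to be adjusted to the local density.

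\section{Corrections that do not remove the singularity}

Result \ref{nosing} uses only the condition $f_R\to\infty$, so it also applies to corrections as weak as $R\ln R$ or $R\ln\ln R$. We now show that this condition cannot be dropped. Fix a unit of length and suppose that, as $R\to\infty$,
\begin{equation}\label{H}
f_R\to F_\infty\in(0,\infty),\qquad R|f_{RR}|+R^2|f_{RRR}|\le w(\ln R),
\end{equation}
where $w$ is positive, non-increasing and integrable on $[0,\infty)$. We construct an admissible solution of finite strain in which $R$ diverges.

First we replace $w$ by the smooth function
\begin{equation}
v(\xi)=\int_0^\infty\frac{w(\bar\xi)\,d\bar\xi}{\cosh\frac12(\xi-\bar\xi)} .
\end{equation}
It is positive and integrable, and it tends to zero as $\xi\to\infty$. Differentiating the kernel gives $|dv/d\xi|\le v/2$ and $|d^jv/d\xi^j|\le C_jv$. In particular, $v(\xi)\ge v(0)e^{-\xi/2}$ for $\xi\ge0$. Restricting the integral to $[\xi-1,\xi]$ gives $v(\xi)\ge w(\xi)/2$ for $\xi\ge1$.

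For constants $A>0$ and $0<\eta<1$, consider the metric
\begin{equation}\label{example}
g=-e^{2\Phi}dt^2+e^{-2\Phi}dx^2,\qquad
\Phi=A\int_\xi^\infty v(\bar\xi)\,d\bar\xi,\qquad
e^{-\xi}=\varrho:=\sqrt{|x|^2+\eta^2t^2},
\end{equation}
near the origin and for $t<0$, where it is smooth. Put $P=Av(\xi)/\varrho^2$. Below, $C$ denotes constants independent of $A$ and $\eta$, and $o(\cdot)$ refers to $\varrho\to0$ with $A$ and $\eta$ fixed. We have $\Phi\to0$ and $Av\to0$. For $1\le j\le4$,
\begin{equation}\label{symbol}
|\partial^j\Phi|\le CAv\,\varrho^{-j},
\end{equation}
with an extra factor $\eta$ for each time derivative. From $\partial_i\Phi=Avx_i/\varrho^2$ we find the flat Laplacian
\begin{equation}
\Delta\Phi=P\left[3-\left(2+\frac1v\frac{dv}{d\xi}\right)\frac{|x|^2}{\varrho^2}\right],\qquad\text{so}\qquad\frac P2\le\Delta\Phi\le3P .
\end{equation}

The nonlinear terms in the curvature are $O(\Phi|\partial^2\Phi|+|\partial\Phi|^2)=o(P)$. Up to these terms, the Einstein tensor and Ricci scalar have their usual linearized values,
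\begin{equation}
G_{tt}=2\Delta\Phi,\qquad G_{ti}=2\partial_t\partial_i\Phi,\qquad G_{ij}=2\delta_{ij}\partial_t^2\Phi,\qquad R=2\Delta\Phi-6\partial_t^2\Phi .
\end{equation}
Each term with a time derivative is at most $C\eta P$ in size. For small $\eta$ and then small $\varrho$, we obtain $P/2\le R\le7P$. Since $P\ge Av(0)e^{3\xi/2}$, it follows that $R\ge e^\xi$ near the origin. Thus $R\to\infty$ there, within finite proper time along $x=0$.

Each term of $\partial^jR$ is a bounded function of $\Phi$ times a product of derivatives of $\Phi$ of total order $j+2$. Once $\Phi\le1$ and $Av\le1$, Eq.~\eqref{symbol} gives $|\partial^jR|\le CR\varrho^{-j}$ for $j=1,2$, and the Christoffel symbols are at most $C/\varrho$. Using Eq.~\eqref{H} and $w(\ln R)\le w(\xi)\le2v(\xi)$, we get
\begin{equation}
|\nabla_\mu\nabla_\nu F|\le\frac{C}{\varrho^2}\left(R|f_{RR}|+R^2|f_{RRR}|\right)\le\frac{CP}{A}.
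\end{equation}
Moreover $RF-f=o(P)$, because $F$ and $f/R$ both tend to $F_\infty$.

Now define $T_{\mu\nu}$ by Eq.~\eqref{field}. It is conserved, since the left side of that equation is identically divergence-free. Writing $FR_{\mu\nu}-\frac12fg_{\mu\nu}=FG_{\mu\nu}+\frac12(RF-f)g_{\mu\nu}$, we find
\begin{equation}
\left|\kappa^2T_{\mu\nu}-2F_\infty\Delta\Phi\,\delta^t_\mu\delta^t_\nu\right|\le\left(C\eta+\frac CA+o(1)\right)P .
\end{equation}
The leading term is the stress tensor of dust, with $\kappa^2\rho\ge F_\infty P$. Choose $\eta$ small, $A$ large, and then the neighborhood of the origin small. Future causal vectors there satisfy $|V^i|\le2V^t$, so the leading term dominates and $T_{\mu\nu}V^\mu W^\nu\ge0$ for any two of them. This is the dominant energy condition. Since also $F>0$, the solution is admissible.

It remains to check the strain. We have $|\partial_t\Phi|\le A\eta\,v(\xi)e^\xi$. The function $ve^\xi$ is increasing, and $\xi\le\xi_t:=-\ln(\eta|t|)$. Hence
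\begin{equation}
\int^0\sup_x|\partial_t\Phi|\,dt\le A\int^0\frac{v(\xi_t)}{|t|}\,dt=A\int^\infty v\,d\xi<\infty .
\end{equation}
The limiting metric at $t=0$ has the required signs, so the solution has finite strain.

Condition \eqref{H} is mild. Suppose that for large $R$ the function $f_R$ is positive and bounded, $f_{RR}\ge0$, and $R^2f_{RRR}$ is monotone. Then $f_{RRR}$ eventually has one sign, so the integrable function $f_{RR}$ decreases to zero. Thus $f_{RR}(R)=\int_R^\infty|f_{RRR}|\,d\tilde R$, and a second integration gives $\int^\infty R|f_{RRR}|\,dR<\infty$. The eventually monotone function $h=R^2|f_{RRR}|$ is therefore integrable in $\ln R$, and hence non-increasing. It follows that
\begin{equation}
Rf_{RR}\le R\,h(R)\int_R^\infty\frac{d\tilde R}{\tilde R^2}=h(R).
\end{equation}
So Eq.~\eqref{H} holds with $w(\xi)=2h(e^\xi)+e^{-\xi}$ for large $\xi$. On the other hand, if $f_{RR}\geq0$ and $f_R$ is unbounded, then $f_R\to\infty$ and Result \ref{nosing} applies. This completes the classification.

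\begin{result}\label{iff}
Let $f$ be smooth, with $f_R>0$, $f_{RR}\ge0$ and $R^2f_{RRR}$ monotone for large $R$. The following are equivalent:
\begin{itemize}
\item[\rm(i)] $f_R\to\infty$ as $R\to\infty$;
\item[\rm(ii)] in every admissible solution of finite strain, $R$ is bounded above near each point of the final surface.
\end{itemize}
When {\rm(i)} fails, {\rm(ii)} fails even for matter that obeys the dominant energy condition.
\end{result}

The monotonicity assumption is automatic for functions built from finitely many real algebraic operations, exponentials and logarithms. By Hardy's theorem, this class is closed under differentiation and its members are eventually monotone \cite{Hardy}. In particular, a term $\Gamma R^k$ that keeps the models \eqref{de} increasing and convex at large $R$ gives property (ii) exactly when $\Gamma>0$ and $k>1$. The logarithmic model of Ref.~\cite{Miranda} does not have this property, although its scalaron potential has an infinite barrier.

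In the solution \eqref{example}, the matter is defined by the field equations rather than by an equation of state, and its density diverges together with $R$. There is thus no conflict with the use of a barrier against singularities at finite density \cite{Miranda}. The corrections of Sections 4--6 give a stronger protection, which does not depend on the density remaining bounded.

\section{Conclusion}

We have studied the curvature singularity of $f(R)$ dark energy in the full field equations. The null energy condition and $f_R>0$ imply the sharp light-cone inequality \eqref{cone}. Together with an isoperimetric inequality, it bounds $f_R$ by early-time quantities and by the frequency shift and affine length of light rays. No symmetry, equation of state or bound on the density enters.

For the $R^2$, $R^{\frac{m+2}{m+1}}$ and $\alpha$-attractor corrections, this gives explicit bounds on the Ricci scalar. It excludes any divergence of $R$ at finite strain, a class that contains the singularities \eqref{sudden} and their inhomogeneous counterparts. The coefficients of the corrections are arbitrary, so a single mass scale can serve both for inflation and for this purpose. Within the class of Result \ref{iff}, the condition $f_R\to\infty$ is also necessary.

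These are a priori estimates on the Ricci scalar of smooth solutions, and not a global existence theorem. They do not bound the other curvature components or the matter variables. They do not prevent a solution from reaching $f_R=0$, a zero of $f_{RR}$, or the edge of the domain of $f$. They also leave room for the strong singularities of black hole interiors, and for finite peaks of $R$ far above its value in GR. Whether finite strain implies smooth continuation of the whole solution for a specific matter model remains open.

\end{document}
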